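\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, url}
\usepackage{hyperref}

\allowdisplaybreaks

\title[The optimal rate at which matrix actions preserve normality]{The optimal rate at which matrix actions preserve normality for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

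\begin{abstract}
Vandehey proved that a non-singular integer matrix $M$, acting as a linear fractional transformation, sends continued fraction normal numbers to continued fraction normal numbers. We find the sharp quantitative form of this theorem. Let $M$ have coprime entries and determinant $\pm D$, with $D\ge 2$. If the first $N$ points of the Gauss map orbit of $x$ have discrepancy $\delta$, then those of $Mx$ have discrepancy $O\big(\sqrt{\log D/\log(D/\delta)}+\log(2\|M\|)/N\big)$, with an absolute implicit constant. The main term is attained, up to an absolute constant, for every such matrix. For example, $x$ can have discrepancy $O((\log N)^6/N)$ while $2x$ has discrepancy of order $1/\sqrt{\log N}$.
\end{abstract}

\maketitle

\section{Introduction}

A real number $x$ is normal to base $b$ when the sequence $(b^nx)$ is uniformly distributed modulo $1$. Wall \cite{Wall} showed that this property survives the addition of a rational number and multiplication by a non-zero one. By work of Dayan, Ganguly, and Weiss \cite{DGW}, no other multipliers preserve it, and Manai \cite{Manai} has recently classified the $C^2$ maps that do. Some normal numbers are much more normal than others: the discrepancy of $(b^nx)_{n<N}$ can tend to zero arbitrarily slowly, while Levin \cite{Levin} constructed an $x$ for which it is $O((\log N)^2/N)$. So once an operation is known to preserve normality, one would like to know how much normality it preserves. We answer this question for matrix actions on continued fractions.

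Let $Tx=\{1/x\}$ be the Gauss map, which shifts the digits of the continued fraction $x=\langle 0;a_1,a_2,\dots\rangle$, and let
\[
d\mu=\frac{dx}{(1+x)\log 2}
\]
be the Gauss measure on $[0,1]$. For an irrational $x\in\R$ we write $T^ix$ for $T^i\{x\}$, and we define the \emph{discrepancy}
\[
\Delta_N(x)=\sup_{I}\left|\frac{\#\{0\le i<N: T^ix\in I\}}{N}-\mu(I)\right|,
\]
where $I$ runs over the subintervals of $[0,1]$. The number $x$ is continued fraction normal, or \emph{CF-normal}, if $\Delta_N(x)\to0$. Equivalently, every string of digits occurs in $x$ with the frequency that $\mu$ predicts.

A matrix $M=\mat abcd$ acts by $Mx=(ax+b)/(cx+d)$. Answering a question of Bugeaud \cite[Problem 10.56]{Bugeaud}, Vandehey \cite{Vandehey} proved that if $M$ is a non-singular integer matrix and $x$ is CF-normal, then $Mx$ is CF-normal. His proof rests on ergodicity and the Pyatetski\u\i-Shapiro criterion, and it gives neither a rate nor any uniformity in $M$. There are quantitative results on the effect of $M$ on the size of the digits, by Lagarias and Shallit \cite{LagariasShallit}, and on the length of a period, by \v{R}ada and Starosta \cite{RS}. Aka and Shapira \cite{AS} showed, with a power saving, that for a quadratic irrational $x$ the period of $Mx$ equidistributes along suitable sequences of matrices. We know of no earlier bound for $\Delta_N(Mx)$ in terms of $\Delta_N(x)$.

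Dividing $M$ by a scalar does not change its action, so we may assume that $M$ is \emph{primitive}, meaning that its entries are integers with no common factor. Matrices of determinant $\pm1$ only change finitely many digits (see Lemma \ref{lem:unimodular}), and we leave them aside. We write $\|M\|$ for the largest absolute value of an entry of $M$. Our first result is the following.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that for every primitive matrix $M$ with $D=|\det M|\ge2$, every irrational $x$, and every $N\ge1$,
\[
\Delta_N(Mx)\le C\sqrt{\frac{\log D}{\log\big(D/\Delta_N(x)\big)}}+C\,\frac{\log(2\|M\|)}{N}.
\]
\end{thm}

Vandehey's theorem follows on fixing $M$ and letting $N\to\infty$. But the matrix may now vary: $\Delta_N(M_Nx)\to0$ whenever $\log|\det M_N|=o(\log(1/\Delta_N(x)))$ and $\log\|M_N\|=o(N)$. Nor does $x$ have to be normal. For instance, applying the theorem to the adjugate of $M$ shows that if $\limsup\Delta_N(x)=\eta>0$, then $\limsup \Delta_N(Mx)\ge D^{-C^2/\eta^2}$.

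The second term in Theorem \ref{thm:upper} is there because a matrix can place about $\log\|M\|$ copies of the digit $1$ in front of an expansion. The first term looks wasteful, as it turns a power saving into a logarithmic one. Our second result says that this loss really occurs, for every matrix, and that the dependence on $D$ is also correct.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $M$ be a primitive matrix with $D=|\det M|\ge2$. Let $\delta:\mathbb{N}\to(0,1]$ be non-increasing, with $N\delta(N)$ non-decreasing and $\delta(N)\ge(\log N)^6/N$ for large $N$. Then there is an irrational $x\in(0,1)$ such that, for all sufficiently large $N$,
\[
\Delta_N(x)\le\delta(N)\qquad\text{and}\qquad\Delta_N(Mx)\ge c\sqrt{\frac{\log D}{\log\big(D/\delta(N)\big)}}.
\]
In fact, the frequency of the digit $1$ among the first $N$ digits of $Mx$ exceeds its expected value by at least this amount.
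\end{thm}

By Schmidt's theorem \cite{Schmidt}, no number has $\Delta_N(x)=o((\log N)/N)$. So the range of rates in Theorem \ref{thm:lower} is complete apart from the exponent $6$. We can also find one number that is extremal for all matrices.

\begin{cor}\label{cor:single}
There is a number $x$ with $\Delta_N(x)=O((\log N)^6/N)$ such that, for every primitive matrix $M$ with $|\det M|\ge2$,
\[
\limsup_{N\to\infty}\Delta_N(Mx)\sqrt{\log N}\asymp\sqrt{\log|\det M|},
\]
with absolute implicit constants.
\end{cor}

\subsection{The idea and outline of the proofs}

Consider $Mx=2x$. After $n$ digits of $x$ have been read, the rest of the expansion of $2x$ is essentially the expansion of one of the three numbers
\[
2T^nx,\qquad \frac{T^nx}{2},\qquad\frac{T^nx+1}{2}.
\]
Which one it is depends on all of the first $n$ digits. We call this the \emph{state} at time $n$. For a general matrix there are at most $D^2$ states.

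Knowing that $\Delta_N(x)=\delta$ tells us the frequencies of strings of length $k\asymp\log(1/\delta)$ in $x$, but it does not tell us in which states they are read. So we assume the worst state every time. In any one state, a random string of length $k$ produces a counting error of about $\sqrt k$ in $Mx$, with Gaussian tails. The worst state therefore produces an error of $O(\sqrt{k\log D})$, and dividing by $k$ gives Theorem \ref{thm:upper}. This is carried out in Sections \ref{sec:matrix}--\ref{sec:upper}. The device of pushing a matrix through an expansion comes from Raney \cite{Raney} and Liardet and Stambul \cite{LS}, and is also the starting point of \cite{Vandehey}. Averaging over long strings is the idea behind the Pyatetski\u\i-Shapiro criterion (see \cite{MS}).

For Theorem \ref{thm:lower} we make the worst case happen. In Section \ref{sec:favorable} we use Hecke operators to show that a typical string has a state in which it produces an excess of $1$'s of order $\sqrt{k\log D}$. In Section \ref{sec:connect} we use Selberg's theorem to insert connecting strings that deliver each string to its favorable state, in a way that cannot be seen through a short window. A random number built like this would have fluctuations of order $N^{-1/2}$, so in Section \ref{sec:round} we replace the random choices by balanced ones. Section \ref{sec:lower} finishes the proof.

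\subsection{Notations and definitions}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ if $f\ll g\ll f$. Implicit constants are absolute unless we say otherwise, and $c,C$ are positive absolute constants that may change from line to line. Throughout, $D\ge2$ and
\[
L=\log D.
\]
Note that a term $O(1)$ can be absorbed into $O(L)$. We put
\[
S_nf(x)=\sum_{i=0}^{n-1}f(T^ix),\qquad f_I=1_I-\mu(I),
\]
so that $N\Delta_N(x)=\sup_I|S_Nf_I(x)|$. Taking $I$ to be a point shows that $\Delta_N(x)\ge1/N$.

A \emph{string} $s=[c_1,\dots,c_n]$ is a finite sequence of positive integers. Its length is $|s|=n$, and $ss'$ denotes a concatenation. The cylinder $C_s$, which is said to have rank $n$, consists of the irrationals in $(0,1)$ whose expansion begins with $s$. We abbreviate $\mu(C_s)$ to $\mu(s)$. As in \cite{Vandehey}, we let $A_i=\mat1i01$ and $J=\mat0110$. If $x\in C_s$ has convergents $p_i/q_i$, where $q_i=q_i(x)$, then
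\[
M_s:=JA_{c_1}\cdots JA_{c_n}=\begin{pmatrix}p_{n-1}&p_n\\q_{n-1}&q_n\end{pmatrix}\qquad\text{and}\qquad x=M_s(T^nx).
\]
We will use the standard inequalities
\[
q_{n+2}\ge2q_n,\qquad q_n^2\ge2^{n-1},\qquad\frac1{2q_nq_{n+1}}\le\left|x-\frac{p_n}{q_n}\right|\le\frac1{q_nq_{n+1}},
\]
and the fact that a cylinder of rank $n$ has length at most $2^{1-n}$.

\section{Matrices and strings}\label{sec:matrix}

For irrational $y,y'$, let $\rho(y,y')$ be the least value of $i+j$ for which $T^iy=T^jy'$, or $\infty$ if there is none. Then $\rho$ satisfies the triangle inequality, and
\begin{equation}\label{eq:rho}
|S_nf(y)-S_nf(y')|\le2\rho(y,y')\qquad\text{for all $n$, if }|f|\le1.
\end{equation}

\begin{lem}\label{lem:unimodular}
For irrational $y$, we have $\rho(M_sy,y)\ll|s|$ for every string $s$, and $\rho(\gamma y,y)\ll\log(2\|\gamma\|)$ for every $\gamma\in\GL_2(\Z)$.
\end{lem}

\begin{proof}
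Clearly $\rho(A_iy,y)=0$, and $\rho(1/y,y)\le1$ if $y>0$. If $0<y<1/2$, then $T^2(1-y)=Ty$. Hence $\rho(-y,y)\le3$ for all $y$, and so $\rho(Jy,y)\le7$ for all $y$. This proves the first claim. By the Euclidean algorithm, $\gamma$ is a product of $O(\log(2\|\gamma\|))$ matrices of the forms $A_i$, $J$, and $\mat{\pm1}00{\pm1}$, which proves the second.
\end{proof}

Our set of states will be
\[
\HH=\HH_D=\left\{\begin{pmatrix}a&b\\0&d\end{pmatrix}:\ ad=D,\ 0\le b<d,\ \gcd(a,b,d)=1\right\}.
\]
It has at most $D^2$ elements. By the Hermite normal form, every primitive matrix of determinant $\pm D$ can be written uniquely as $\gamma H$ with $\gamma\in\GL_2(\Z)$ and $H\in\HH$. So $\GL_2(\Z)$ acts on $\HH$ on the right: $H\cdot\gamma$ is the element of $\HH$ that lies in $\GL_2(\Z)H\gamma$. We write $H\cdot s$ for $H\cdot M_s$. Note that the entries of $H^{-1}$ are at most $1$ in absolute value.

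\begin{rem}\label{rem:reduce}
It suffices to prove Theorems \ref{thm:upper} and \ref{thm:lower} for $M=H\in\HH$ and $x\in(0,1)$. Indeed, if $M=\gamma H$, then $\|\gamma\|\le2\|M\|$. So by Lemma \ref{lem:unimodular} and \eqref{eq:rho}, the sums $S_Nf_I(Mx)$ and $S_Nf_I(Hx)$ differ by $O(\log(2\|M\|))$. Moreover, for each $i\in\Z$ we have $HA_i=A_j(H\cdot A_i)$ for some $j\in\Z$, so $H(x+i)$ and $(H\cdot A_i)x$ have the same fractional part.
\end{rem}

The next lemma describes the digits that are produced when a string $s$ is read in the state $H$. All of its errors are logarithmic in $D$ and independent of the size of the digits.

\begin{lem}\label{lem:block}
Let $H\in\HH$ and let $s$ be a string of length $k\ge1$. There is an integer $\ell=\ell(H,s)$ with $0\le\ell\ll kL$ such that, for all $x\in C_s$:
\begin{enumerate}
\item the digits $a_1(Hx),\dots,a_\ell(Hx)$ depend only on $H$ and $s$;
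\item $\log q_\ell(Hx)\le\log q_k(x)+L$ and $\log q_{\ell+1}(Hx)\ge\log q_k(x)-5L$;
\item $\rho\big(T^\ell(Hx),(H\cdot s)(T^kx)\big)\ll L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=\mat ab0d$ and $y=Hx$, and let $p_i/q_i$ be the convergents of $x$. Write
\[
H(p_k/q_k)=P/Q=\langle b_0;b_1,\dots,b_h\rangle,
\]
using lowest terms and the shorter of the two expansions, and let $P_j/Q_j$ be the convergents of this fraction. The second column of $HM_s$ has entries $eP$ and $eQ=dq_k$, for a positive integer $e$ dividing $D$. Therefore
\begin{equation}\label{eq:PQ}
\frac{q_k}D\le Q\le Dq_k\qquad\text{and}\qquad\left|y-\frac PQ\right|\le\frac{a}{dq_k^2}\le\frac D{Q^2}.
\end{equation}
If $Q\le2D$, let $\ell=0$. Otherwise let $\ell$ be the largest index with $2DQ_\ell<Q$. In both cases $h-\ell\ll L$, since $Q_{j+2}\ge2Q_j$.

If $Q\le2D$, then (1) is empty and (2) follows from \eqref{eq:PQ}. Suppose that $Q>2D$. The interval $\{\langle b_0;b_1,\dots,b_\ell+z\rangle:0\le z\le1\}$ contains $P/Q$, and its endpoints have denominators at most $2Q_\ell<Q$. Their distance from $P/Q$ is thus at least $1/(2Q_\ell Q)>D/Q^2$. So $y$ lies in this interval. This gives (1), and also $q_\ell(y)=Q_\ell\le Dq_k$. Since $Q_{\ell+1}\ge Q/(2D)$, we have
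\[
\frac1{2Q_\ell\, q_{\ell+1}(y)}\le\left|y-\frac{P_\ell}{Q_\ell}\right|\le\frac D{Q^2}+\frac1{Q_\ell Q_{\ell+1}}\le\frac{3D}{Q_\ell Q}.
\]
Hence $q_{\ell+1}(y)\ge Q/(6D)\ge q_k/D^5$, which completes (2).

For (3), let $\gamma=A_{b_0}M_{[b_1,\dots,b_h]}=\mat{P_{h-1}}{P}{Q_{h-1}}{Q}$. Then $\gamma^{-1}HM_s=\mat\alpha0\beta e$ for integers $\alpha,\beta$ with $|\alpha|e=D$. Comparing bottom left entries gives
\[
Q_{h-1}\alpha+Q\beta=dq_{k-1}\in[0,eQ],
\]
so $|\beta|\le2D$. It follows that $HM_s=\gamma\gamma'(H\cdot s)$ with $\gamma'\in\GL_2(\Z)$ and $\|\gamma'\|\le4D$. Thus $T^\ell y$ is the fractional part of
\[
M_{[b_{\ell+1},\dots,b_h]}\,\gamma'\,(H\cdot s)(T^kx),
\]
and (3) follows from Lemma \ref{lem:unimodular}.

It remains to show that $h\ll kL$. Call two reduced fractions $p/q$ and $p'/q'$ neighbors if $|pq'-p'q|=1$, allowing $\infty=1/0$, to which we give length $0$. The lengths of the shorter expansions of two neighbors differ by at most $2$. This is because the neighbors of a non-integer $\langle c_0;c_1,\dots,c_n\rangle$ that have smaller denominator are $\langle c_0;c_1,\dots,c_{n-1}\rangle$ and $\langle c_0;c_1,\dots,c_n-1\rangle$. If $1\le|pq'-p'q|\le D$, then the two fractions are joined by a chain of $O(L)$ neighbors: move one of them to $\infty$ by $\GL_2(\Z)$, and follow the convergents of the other, which now has denominator at most $D$. This applies to consecutive terms of the sequence $\infty,H(p_0/q_0),\dots,H(p_k/q_k)$, and so $h\ll kL$.
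\end{proof}

\begin{lem}\label{lem:concat}
Let $x\in C_{s_1s_2\cdots s_n}$, where the $s_j$ are non-empty, and let $H\in\HH$. Put $x_j=T^{|s_1\cdots s_{j-1}|}x$, $H_j=H\cdot s_1\cdots s_{j-1}$, and $\ell_j=\ell(H_j,s_j)$. If $|f|\le1$, then
\[
S_{\ell_1+\dots+\ell_n}f(Hx)=\sum_{j=1}^nS_{\ell_j}f(H_jx_j)+O(nL).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:block}(3) and \eqref{eq:rho}, for $j<n$ and every $r\ge0$ we have
\[
S_{\ell_j+r}f(H_jx_j)=S_{\ell_j}f(H_jx_j)+S_rf(H_{j+1}x_{j+1})+O(L).
\]
The lemma follows by induction.
\end{proof}

\section{Deviations in the worst state}\label{sec:deviation}

We recall some facts from the metrical theory of continued fractions \cite[Chapters 1 and 2]{IK}. For $z\in[0,1]$, let $\mu_z$ be the probability measure on $[0,1]$ with density $(1+z)/(1+zx)^2$. For $s=[c_1,\dots,c_n]$, put
\[
\pi_s(z)=\mu_z(C_s),\qquad z*s=\langle0;c_n,\dots,c_2,c_1+z\rangle.
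\]
A direct computation shows that if $x$ has law $\mu_z$, then given $a_1(x)=a$ the point $Tx$ has law $\mu_{1/(a+z)}$, and that $\mu=\int\mu_z\,d\mu(z)$. Thus
\begin{equation}\label{eq:chain}
\pi_{uv}(z)=\pi_u(z)\pi_v(z*u),\qquad\mu(s)=\int\pi_s\,d\mu.
\end{equation}
The density of $\mu_z$ lies in $[1/2,2]$, and its logarithmic derivative in $z$ lies in $[-1,1]$. Hence
\begin{equation}\label{eq:distortion}
\pi_s(z)\asymp\mu(s),\qquad|\pi_s'(z)|\le\pi_s(z),\qquad\mu(uv)\asymp\mu(u)\mu(v).
\end{equation}
The operator $Uf(z)=\sum_{a\ge1}\pi_{[a]}(z)f(1/(a+z))$ is the transfer operator of $T$, that is, $\int (Uf)g\,d\mu=\int f\,(g\circ T)\,d\mu$. It satisfies $\var Uf\le\frac12\var f$ for real $f$ of bounded variation \cite[Section 2.1]{IK}, and so
\begin{equation}\label{eq:kuzmin}
\left\|U^nf-\int f\,d\mu\right\|_\infty\le2^{-n}\var f.
\end{equation}
Finally, let $\lambda=-\int\log x\,d\mu=\pi^2/(12\log2)$, which lies in $(1,2)$, and put
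\[
E_n(x)=\log q_n(x)-\lambda n.
\]

The following inequality is of a standard type. We prove it by Gordin's method \cite{Gordin}, in order to make its uniformity clear.

\begin{lem}\label{lem:bernstein}
For every interval $I$ and all $n\ge1$ and $t>0$,
\[
\mu(|S_nf_I|\ge t)+\mu(|E_n|\ge t)\ll\exp\left(-\frac{ct^2}{n+t}\right).
\]
\end{lem}

\begin{proof}
Let $f$ be either $f_I$ or $-\log x-\lambda$. In the second case
\[
S_nf(x)=\log(q_n+q_{n-1}T^nx)-\lambda n=E_n(x)+O(1).
\]
In both cases $Uf$ has mean zero and variation $O(1)$. So $\psi=\sum_{i\ge1}U^if$ is $O(1)$, by \eqref{eq:kuzmin}. The function
\begin{equation}\label{eq:gordin}
g=f+\psi-\psi\circ T
\end{equation}
satisfies $Ug=0$ and $S_ng=S_nf+O(1)$. Also $U(e^{|g|/2})\ll\sum_a a^{-3/2}\ll1$. By Taylor's formula, $U(e^{\tau g})\le1+C\tau^2$ for $|\tau|\le1/4$. Therefore, by induction on $n$,
\[
\int e^{\tau S_ng}\,d\mu=\int U(e^{\tau g})\,e^{\tau S_{n-1}g}\,d\mu\le e^{C\tau^2n}.
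\]
Now apply Markov's inequality, taking $\pm\tau$ to be a small multiple of $t/(n+t)$.
\end{proof}

Integrating a tail bound of this shape gives the following, for a random variable $Y\ge0$ and a number $B\ge2$:
\begin{equation}\label{eq:moment}
\text{if }\ \mathbb{P}(Y>t)\le Be^{-ct^2/(n+t)}\text{ for all }t>0,\ \text{ then }\ \E Y^2\ll n\log B+(\log B)^2.
\end{equation}

Let $x$ have law $\mu$ and let $H\in\HH$. Since $H$ is an affine map of slope at least $1/D$, the Lebesgue density of $Hx$ has total variation $O(D)$ on $\R$. So $\{Hx\}$ has a density $\varphi_H$ with respect to $\mu$, and
\begin{equation}\label{eq:density}
\|\varphi_H\|_\infty+\var\varphi_H\ll D.
\end{equation}

We can now bound the error in the worst state. Given an interval $I$, define
\[
\Phi_k(x)=\max_{H\in\HH}\Big(|\ell(H,s)-k|+\big|S_{\ell(H,s)}f_I(Hx)\big|\Big)\qquad\text{for }x\in C_s,\ |s|=k.
\]
By Lemma \ref{lem:block}, we always have $\Phi_k\ll kL$.

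\begin{lem}\label{lem:worst}
For every $I$ and all $k\ge1$ and $t>0$,
\[
\mu(\Phi_k>t)\le D^C\exp\left(-\frac{ct^2}{k+t}\right).
\]
In particular, $\int\Phi_k^2\,d\mu\ll kL$ if $k\ge L$.
\end{lem}

\begin{proof}
Fix $H$, write $\ell=\ell(H,s)$, and let $t\ge10L$ be an integer. By Lemma \ref{lem:block}(2),
\begin{align*}
\ell>k+t\quad&\text{implies}\quad E_k(x)-E_{k+t}(Hx)\ge\lambda t-L\ge t/2,\\
\ell<k-t\quad&\text{implies}\quad E_{k-t}(Hx)-E_k(x)\ge\lambda t-5L\ge t/2.
\end{align*}
By Lemma \ref{lem:bernstein} and \eqref{eq:density}, the set where $|\ell-k|>t$ therefore has measure $O(De^{-ct^2/(k+t)})$. So does the set where $|S_kf_I(Hx)|>t$. Outside these two sets, $|S_\ell f_I(Hx)|\le2t$. Summing over $H$ gives the first claim when $t/L$ is large. When $t\ll L$ it is trivial, provided that $C$ is large enough. The second claim follows from \eqref{eq:moment}.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

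By Remark \ref{rem:reduce}, we may take $M=H\in\HH$ and $x\in(0,1)$. Let
\[
\delta=\Delta_N(x),\qquad k=\left\lfloor\tfrac15\log(1/\delta)\right\rfloor.
\]
If $k<L$, then $\log(D/\delta)\ll L$ and the theorem is trivial. So suppose that $k\ge L$. Then $\log(D/\delta)\ll k$, and it is enough to prove that
\begin{equation}\label{eq:goal}
|S_Nf_I(Hx)|\ll N\sqrt{L/k}
\end{equation}
for every interval $I$. Note that $N\ge1/\delta\ge e^{5k}$.

Let $r=\lceil\sqrt k\rceil$. Ignoring rational points, any interval lies between two intervals that are unions of cylinders of rank $r$ and whose measures differ by $O(2^{-r})$. So we may assume that $I$ is such a union. Then Lemma \ref{lem:block}(1) shows that $\Phi_k$ varies by at most $r$ on each cylinder of rank $k$.

For $|s|=k$, let $\nu(s)$ be the proportion of $0\le i<N$ for which $T^ix\in C_s$, so that $|\nu(s)-\mu(s)|\le\delta$. A string of length $k$ is determined by $p_k/q_k$. Hence at most $e^{4k}$ strings have $q_k\le e^{2k}$, and they contribute at most $\delta e^{4k}\le e^{-k}$ to $\sum_s|\nu(s)-\mu(s)|$. The other strings have total $\mu$-measure $O(e^{-ck})$, by Lemma \ref{lem:bernstein}. Since $\nu$ and $\mu$ both have mass $1$, they also have total $\nu$-measure $O(e^{-ck})$. Thus $\sum_s|\nu(s)-\mu(s)|\ll e^{-ck}$. As $\Phi_k\ll k^2$, Lemma \ref{lem:worst} now gives
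\[
\frac1N\sum_{i=0}^{N-1}\Phi_k(T^ix)\le\int\Phi_k\,d\mu+O\big(r+k^2e^{-ck}\big)\ll\sqrt{kL}.
\]
Let $n=\lfloor N/k\rfloor$. By the pigeonhole principle, there is an $i_0$ with $0\le i_0<k$ and
\[
\sum_{j=0}^{n-1}\Phi_k(T^{i_0+jk}x)\ll\frac Nk\sqrt{kL}=N\sqrt{L/k}.
\]

Cut the expansion of $x$ into a string of length $i_0$, omitted if $i_0=0$, followed by $n$ strings of length $k$. Apply Lemma \ref{lem:concat}, and let $N'$ be the sum of the numbers $\ell_j$ that appear there. The string of length $i_0$ contributes $O(kL)$ to $N'$. By the definition of $\Phi_k$, we obtain
\[
|N'-N|+|S_{N'}f_I(Hx)|\ll N\sqrt{L/k}+kL+nL\ll N\sqrt{L/k}.
\]
Since $|f_I|\le1$, this implies \eqref{eq:goal}. \qed

\section{Favorable states}\label{sec:favorable}

We turn to Theorem \ref{thm:lower}. From now on $I=(1/2,1)$ and $f=f_I$, so that $S_nf(y)$ is the excess of $1$'s among the first $n$ digits of $y$. By Lemma \ref{lem:block}(1), the number
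\[
G(H,s)=S_{\ell(H,s)}f(Hx),\qquad x\in C_s,
\]
does not depend on $x$, and $\Phi_k$ is constant on cylinders of rank $k$. The goal of this section is the following converse to Lemma \ref{lem:worst}.

\begin{lem}\label{lem:gain}
There are absolute constants $c_0>0$ and $K_0\ge1$ such that, for $k\ge K_0L$,
\[
\sum_{|s|=k}\mu(s)\max_{H\in\HH}G(H,s)\ge c_0\sqrt{kL}.
\]
\end{lem}

\subsection{Necessary lemmas}

Let $\Gamma=\SL_2(\Z)$ and $X=\Gamma\backslash\SL_2(\R)$, and let $\omega$ be the invariant probability measure on $X$. For $g\in\SL_2(\R)$ and $H\in\HH$, put $g_H=D^{-1/2}Hg$. The Hecke operator
\[
\TT_D F(\Gamma g)=\frac1{|\HH|}\sum_{H\in\HH}F(\Gamma g_H)
\]
is self-adjoint on $L^2(X)$ and preserves integrals. Let $L_0^2(X)$ be the subspace of functions of mean zero. We use the known bound
\begin{equation}\label{eq:ramanujan}
\|\TT_p\|_{L^2_0(X)}\le\frac{p^{3/4}+p^{1/4}}{p+1}\qquad\text{for $p$ prime}.
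\end{equation}
It follows from the spectral decomposition of $L^2(X)$ and the Gelbart--Jacquet bound \cite{GJ} towards the Ramanujan conjecture; see \cite{COU,GM}. We need it in the following form, which has no implicit constant.

\begin{lem}\label{lem:hecke}
There is an absolute $\kappa>0$ such that $\|\TT_D\|_{L_0^2(X)}^2\le D^{-\kappa}$ for all $D\ge2$.
\end{lem}

\begin{proof}
We have $\TT_{DD'}=\TT_D\TT_{D'}$ for coprime $D,D'$, so we may take $D=p^r$. The Hecke relations $(p+1)\TT_p\TT_{p^r}=p\TT_{p^{r+1}}+\TT_{p^{r-1}}$ express $\TT_{p^r}$ as a polynomial in $\TT_p$. The value of this polynomial at $\sqrt p(\zeta+\zeta^{-1})/(p+1)$ is
\[
\phi_r(\zeta)=p^{-r/2}\,\frac{p\chi_r(\zeta)-\chi_{r-2}(\zeta)}{p+1},
\]
where $\chi_r(\zeta)=\zeta^r+\zeta^{r-2}+\dots+\zeta^{-r}$ and $\chi_{-1}=0$. This is a non-constant Laurent polynomial with non-negative coefficients, invariant under $\zeta\mapsto1/\zeta$. By \eqref{eq:ramanujan}, the spectrum of $\TT_p$ on $L_0^2(X)$ corresponds to values of $\zeta$ with $p^{-1/4}\le|\zeta|\le p^{1/4}$. So the norm of $\TT_{p^r}$ is at most $\phi_r(p^{1/4})$. This number is less than $\phi_r(p^{1/2})=1$. It is also at most $(r+1)p^{-r/4}$, which is below $p^{-r/8}$ for all but finitely many prime powers.
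\end{proof}

\begin{lem}\label{lem:moderate}
There is an absolute $c_1>0$ such that, if $k/L$ is sufficiently large,
\[
\mu(S_kf\le0)\gg1\qquad\text{and}\qquad\mu\big(S_kf>c_1\sqrt{kL}\big)\gg D^{-\kappa}.
\]
\end{lem}

\begin{proof}
On the irrationals, $Uf$ agrees with the continuous function $\pi_{[1]}-\mu(I)$. So the function $\psi$ in \eqref{eq:gordin} is continuous there, and so is $g$. At the fixed point $(\sqrt5-1)/2$ of $T$ we have $g=f\ne0$. Hence $\int g^2\,d\mu>0$. By the central limit theorem for stationary martingale differences, as in \cite{Gordin}, $S_nf/\sqrt n$ converges in law to a centered Gaussian with this variance. This proves the first claim. It also gives absolute constants $n_0$ and $c_2\in(0,1)$ such that $\mu(S_nf>\sqrt n)\ge c_2$ for $n\ge n_0$.

Let $j=\lceil\epsilon L\rceil$ for a small absolute $\epsilon>0$. Cut the first $k$ digits into $j$ strings, each of length at least $k/(2j)\ge n_0$. The sum $S_nf$ depends only on the first $n$ digits, so the last relation in \eqref{eq:distortion} gives
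\[
\mu\left(S_kf>j\sqrt{k/(2j)}\right)\ge(c\,c_2)^j.
\]
If $\epsilon$ is small enough, the right side is $\gg D^{-\kappa}$, and we may take $c_1=\sqrt{\epsilon/2}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:gain}}

We assume throughout that $k/L$ is large. Let $\mathcal F$ be the set of $g\in\SL_2(\R)$ for which $g(i)$ lies in the standard fundamental domain for $\Gamma$ in the upper half-plane. Almost every point of $X$ has a representative $g\in\mathcal F$ that is unique up to sign, and we define
\[
Z(\Gamma g)=S_kf(g(\infty))\quad(g\in\mathcal F),\qquad Z^*(\Gamma g)=\max_{H\in\HH}Z(\Gamma g_H).
\]
Given $g(i)=\tau$, the point $g(\infty)$ has the Cauchy distribution with center $\operatorname{Re}\tau$ and scale $\operatorname{Im}\tau\ge\sqrt3/2$. Modulo $1$ this has density $\sum_{n\in\Z}e^{-2\pi|n|\operatorname{Im}\tau}e^{2\pi in(x-\operatorname{Re}\tau)}$, which lies in $[1/2,2]$. So the law of $\{g(\infty)\}$ under $\omega$ lies between two constant multiples of $\mu$.

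First we show that $Z^*$ is large on average, by an argument that Tanner \cite{Tanner} used for expander graphs. Let $A=\{Z>t\}$ and $\alpha=\omega(A)$. The function $\TT_D1_A$ has integral $\alpha$ and vanishes outside $\{Z^*>t\}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:hecke},
\[
\alpha^2\le\omega(Z^*>t)\,\|\TT_D1_A\|_2^2\le\omega(Z^*>t)\big(\alpha^2+D^{-\kappa}\alpha(1-\alpha)\big).
\]
Rearranging,
\[
\omega(Z^*>t)-\omega(Z>t)\ge(1-D^{-\kappa})\,\frac{\alpha(1-\alpha)}{\alpha+D^{-\kappa}}.
\]
The right side is non-negative for all $t$. By Lemma \ref{lem:moderate}, it is $\gg1$ for $0\le t\le c_1\sqrt{kL}$. Integrating over $t\in\R$ gives
\begin{equation}\label{eq:Zstar}
\int(Z^*-\TT_DZ)\,d\omega=\int(Z^*-Z)\,d\omega\gg\sqrt{kL}.
\end{equation}

Next we return to the interval. For $g\in\mathcal F$ we have $\|g\|^2\asymp\operatorname{Im}g(i)$, and $\operatorname{Im}g(i)$ is the inverse square of the length of the bottom row of $g$. In particular, $\log(2\|g\|)$ is integrable. Suppose that $g\in\mathcal F$ and $\gamma g_H\in\mathcal F$, with $\gamma\in\Gamma$. Both $g_H$ and its inverse have norm $O(\sqrt D\|g\|)$. The bottom row of $\gamma g_H$ is a non-zero integer vector times $g_H$, so its length is $\gg1/(\sqrt D\|g\|)$. Hence $\|\gamma g_H\|\ll\sqrt D\|g\|$, and so $\|\gamma\|\ll D\|g\|^2$. By Lemma \ref{lem:unimodular} and \eqref{eq:rho},
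\[
Z(\Gamma g_H)=S_kf\big(Hg(\infty)\big)+O\big(L+\log(2\|g\|)\big).
\]
So the integrand on the left of \eqref{eq:Zstar} equals $Y(g(\infty))$, up to an error whose integral is $O(L)$, where
\[
Y(x)=\max_{H\in\HH}S_kf(Hx)-\frac1{|\HH|}\sum_{H\in\HH}S_kf(Hx).
\]
The function $Y$ is non-negative, and it has period $1$ by Remark \ref{rem:reduce}. Therefore $\int Y\,d\mu\gg\sqrt{kL}$. By \eqref{eq:kuzmin} and \eqref{eq:density},
\[
\int S_kf(Hx)\,d\mu(x)=\sum_{j=0}^{k-1}\int f\,U^j\varphi_H\,d\mu\ll\sum_{j\ge0}\min(1,2^{-j}D)\ll L.
\]
We conclude that
\begin{equation}\label{eq:maxSk}
\int\max_{H\in\HH}S_kf(Hx)\,d\mu(x)\gg\sqrt{kL}.
\end{equation}

Finally we replace $k$ by $\ell(H,s)$. Put $r=k/L$ and $n=\lfloor r^{3/4}L\rfloor$. For $x\in C_s$,
\[
\max_{H}|G(H,s)-S_kf(Hx)|\le\max_{H}\max_{|j|\le n}|S_{k+j}f(Hx)-S_kf(Hx)|+\frac{\Phi_k(x)^2}{n}.
\]
The double maximum has at most $(2k+1)D^2$ terms. By Lemma \ref{lem:bernstein}, \eqref{eq:density}, and the $T$-invariance of $\mu$, each of them exceeds $t$ on a set of measure $O(De^{-ct^2/(n+t)})$. By \eqref{eq:moment} and Lemma \ref{lem:worst}, the integral of the right side is therefore
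\[
\ll\sqrt{n(L+\log k)}+L+\log k+\frac{kL}n\ll Lr^{3/8}\log r,
\]
where we used $L+\log k\ll L\log r$. When $r$ is large, this is negligible compared with $\sqrt{kL}=Lr^{1/2}$. The lemma now follows from \eqref{eq:maxSk}. \qed

\section{Connecting strings}\label{sec:connect}

We first show that the state becomes equidistributed at an exponential rate that does not depend on $D$. Estimates of this kind were proved for thin groups and semigroups by Bourgain, Gamburd, and Sarnak \cite{BGS} and by Magee, Oh, and Winter \cite{MOW}. Like them, we start from an expansion property, but our case is simpler.

\begin{lem}\label{lem:mixing}
There is an absolute $\theta\in[1/2,1)$ such that for all strings $w,w'$, all $H,H'\in\HH$, and all $n\ge1$,
\[
\sum_{\substack{|u|=n\\H\cdot u=H'}}\mu(wuw')=\mu(w)\mu(w')\left(\frac1{|\HH|}+O(\theta^n)\right).
\]
\end{lem}

\begin{proof}
Let $V$ be the space of functions $\xi$ on $\HH$ with sum zero, with the norm $\|\xi\|^2=\sum_H|\xi(H)|^2$. The formula $(R(\gamma)\xi)(H)=\xi(H\cdot\gamma)$ defines a unitary representation of $\GL_2(\Z)$ on $V$, and we write $R_u=R(M_u)$. By the Smith normal form, $\Gamma$ acts transitively on $\HH$, so it fixes no non-zero vector in $V$. If $\gamma\in\Gamma$ is congruent to the identity modulo $D$, then $H\gamma H^{-1}$ is integral, so $\gamma$ acts trivially. Selberg's theorem \cite{Selberg} implies that $\Gamma$ has property $(\tau)$ with respect to congruence subgroups \cite[Section 4.4]{Lubotzky}. Thus, for any fixed finite generating set of $\Gamma$, every $\xi\in V$ is moved a distance at least $c\|\xi\|$ by one of the generators, with $c>0$ independent of $D$.

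Let $\mathcal A=\{[1,1],[1,2],[2,1]\}$. The matrices
\[
M_{[1,1]}^{-1}M_{[1,2]}=A_1\qquad\text{and}\qquad M_{[1,1]}^{-1}M_{[2,1]}=A_{-1}(JA_1J)A_1
\]
generate $\Gamma$. So two of the three vectors $R_u\xi$, $u\in\mathcal A$, are at least $c\|\xi\|$ apart. By the parallelogram law, there is an absolute $\eta_0>0$ with
\begin{equation}\label{eq:three}
\Big\|\sum_{u\in\mathcal A}R_u\xi\Big\|\le(3-\eta_0)\|\xi\|.
\end{equation}

For Lipschitz functions $F:[0,1]\to V$, put $\UU F(z)=\sum_a\pi_{[a]}(z)R_{[a]}F(z*[a])$. By \eqref{eq:chain},
\[
\UU^nF(z)=\sum_{|u|=n}\pi_u(z)R_uF(z*u).
\]
The map $z\mapsto z*u$ has Lipschitz constant at most $2^{1-|u|}$. With \eqref{eq:distortion}, this gives
\begin{equation}\label{eq:LY}
\|\UU^nF\|_\infty\le\|F\|_\infty,\qquad\Lip(\UU^nF)\le\|F\|_\infty+2^{1-n}\Lip F.
\end{equation}
For $n\ge3$, splitting off the first two digits gives
\[
\UU^nF(z)=\sum_{|v|=n-2}\ \sum_{|u|=2}\pi_{uv}(z)R_u\xi_v+O(2^{-n}\Lip F),\qquad\xi_v=R_vF(0*v).
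\]
For $u\in\mathcal A$ we have $\pi_{uv}(z)\ge c\,\pi_v(0)$. We remove the weight $c\,\pi_v(0)$ from each such term and apply \eqref{eq:three} to what was removed. The remaining weights add up to $1-3c$. So with $\eta=c\eta_0$,
\[
\|\UU^nF\|_\infty\le(1-\eta)\|F\|_\infty+O(2^{-n}\Lip F).
\]
Together with \eqref{eq:LY}, this shows that a fixed power of $\UU$ contracts the norm $\|F\|_\infty+\frac\eta2\Lip F$ by the factor $1-\eta/2$. Hence $\|\UU^nF\|_\infty\ll\theta^n(\|F\|_\infty+\Lip F)$ for an absolute $\theta\in[1/2,1)$.

Apply this to $F(z)=\pi_{w'}(z)(1_{\{H'\}}-1/|\HH|)$, for which $\|F\|_\infty+\Lip F\ll\mu(w')$, and evaluate at $H$. Using \eqref{eq:kuzmin} as well, we find that, uniformly in $z$,
\[
\sum_{\substack{|u|=n\\H\cdot u=H'}}\pi_{uw'}(z)=\frac{U^n\pi_{w'}(z)}{|\HH|}+O(\theta^n\mu(w'))=\mu(w')\left(\frac1{|\HH|}+O(\theta^n)\right).
\]
Now replace $z$ by $z*w$, multiply by $\pi_w(z)$, and integrate with respect to $\mu$.
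\end{proof}

For each non-empty string $w$, fix a state $\sigma(w)\in\HH$ at which $G(\,\cdot\,,w)$ is largest. We say that $u$ \emph{connects} $w$ to $w'$ if
\[
\sigma(w)\cdot wu=\sigma(w').
\]
This means that if $w$ is read in its favorable state, then $w'$ will be too. The next lemma says that this condition is almost invisible through a window one third as long as $u$.

\begin{lem}\label{lem:connect}
Let $k,k',m\ge1$, and suppose that $\epsilon=D^2\theta^m$ is smaller than a suitable absolute constant. Choose strings $w,w'$ of lengths $k,k'$ independently, with probabilities $\mu(w)$ and $\mu(w')$. Then choose a string $u$ of length $3m$ connecting $w$ to $w'$, with probability proportional to $\mu(wuw')$.
\begin{enumerate}
\item For each string $v$ of length $3m$, the probability that $u=v$ is at most $2D^2\mu(v)$.
\item For each string $v$ of length $m$, the probability that $v$ occupies a given set of $m$ consecutive positions of $wuw'$ is $\mu(v)(1+O(\epsilon))$.
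\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:mixing}, connecting strings exist, and each triple $(w,u,w')$ in which $u$ connects $w$ to $w'$ has probability
\begin{equation}\label{eq:triple}
|\HH|\,\mu(wuw')(1+O(\epsilon)).
\end{equation}
Summing over $w$ and $w'$ gives (1).

The positions in (2) miss either the first third or the last third of $u$. So we can write $u=u'u''u'''$, where $u''$ has length $m$ and avoids these positions, and one of $u',u'''$ is empty. Fix everything except $u''$. Since strings act on $\HH$ by permutations, the connecting condition takes the form $H\cdot u''=H'$ for two fixed states $H,H'$. By Lemma \ref{lem:mixing}, the sum of \eqref{eq:triple} over these $u''$ is
\[
\mu(wu')\mu(u'''w')(1+O(\epsilon))=(1+O(\epsilon))\sum_{|u''|=m}\mu(wu'u''u'''w').
\]
The equality here is Lemma \ref{lem:mixing} again, summed over $H'$. So the digits outside $u''$ have the same joint law as under $\mu$, up to a factor $1+O(\epsilon)$. As $\mu$ is $T$-invariant, (2) follows.
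\end{proof}

\section{Balancing random choices}\label{sec:round}

In this section, random variables are defined on countable sets in which every outcome has positive probability. The first lemma is a version of the theorem of Beck and Fiala \cite{BF}, and we follow their proof.

\begin{lem}\label{lem:BF}
Let $V_1,\dots,V_n$ be random vectors in $\R^d$ with $\|V_j\|_1\le t$. Then we can choose a value $V_j^*$ of each $V_j$ so that $\|\sum_j(V_j^*-\E V_j)\|_\infty\le2t$.
\end{lem}

\begin{proof}
In finite dimension, the mean of a random vector lies in the convex hull of its values. So we can write $\E V_j=\sum_vp_{j,v}v$ as a finite convex combination of values of $V_j$. Call a pair $(j,v)$ floating if $0<p_{j,v}<1$. Call a coordinate $i$ heavy if the sum of $|v_i|$ over the floating pairs exceeds $2t$.

Suppose that there are $F>0$ floating pairs. They involve at most $F/2$ indices $j$, and there are fewer than $F/2$ heavy coordinates. So we can move the floating weights along a line while preserving each sum $\sum_vp_{j,v}$ and each heavy coordinate of $\sum_{j,v}p_{j,v}v$. We move until one more weight reaches $0$ or $1$, and repeat until no pair floats. A coordinate does not change while it is heavy, and afterwards it changes by at most $2t$ in total.
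\end{proof}

\begin{lem}\label{lem:round}
Let $\nu_1,\nu_2,\dots$ be random positive measures on $\R$, where $\nu_j$ has mass at most $B_j$ and $1\le B_1\le B_2\le\cdots$. Then we can choose a value $\nu_j^*$ of each $\nu_j$ so that, for every $n\ge2$ and every interval $W$,
\[
\Big|\sum_{j\le n}\big(\nu_j^*(W)-\E\nu_j(W)\big)\Big|\ll B_{2n}(\log n)^4.
\]
\end{lem}

\begin{proof}
For each $r\ge1$ we treat the range $2^{r-1}\le j<2^r$ separately. Let $B=B_{2^r}$. The sum of the measures $\E\nu_j$ over this range has mass at most $2^rB$. Cutting at its quantiles, we partition $\R$ into $O(2^r)$ cells, each of which is either a point or an interval of mass at most $B$. Number the cells from left to right.

Let $V_j$ be the vector with coordinates $1_P(j)\nu_j(Q)$. Here $P$ runs over the dyadic blocks of indices in our range, and $Q$ runs over the unions of dyadic blocks of cells. Then $\|V_j\|_1\ll Br^2$, so Lemma \ref{lem:BF} gives values with
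\[
\sum_{j\in P}\big(\nu_j^*(Q)-\E\nu_j(Q)\big)\ll Br^2
\]
for all $P$ and $Q$. A union of consecutive cells is a disjoint union of $O(r)$ sets $Q$. Any interval $W$ lies between two such unions whose masses differ by at most $2B$. By positivity, the error for $P$ and $W$ is therefore $O(Br^3)$. Finally, $\{1,\dots,n\}$ is a disjoint union of $O(\log n)$ blocks $P$, taken from ranges with $2^r\le2n$.
\end{proof}

\section{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:single}}\label{sec:lower}

By Remark \ref{rem:reduce}, we may take $M=H\in\HH$. We write $O_*$ when the implicit constant may depend on $D$ and on the function $\delta$. We will choose a large absolute integer $K_1\ge K_0$, and after it a large absolute constant $K_2$. Put
\[
m_j=\big\lceil K_2\log\big(D/\delta(j)\big)\big\rceil,\qquad\epsilon_j=D^2\theta^{m_j}.
\]
The sequence $m_j$ is non-decreasing, and $m_j\ge K_2L$. Since $\delta(j)\ge\delta(1)/j$, we also have $m_j=O_*(\log2j)$.

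\subsection{A random sequence of strings}

Choose strings $w_1,w_2,\dots$ of lengths $K_1m_1,K_1m_2,\dots$ independently according to $\mu$. Given these, choose a string $u_j$ of length $3m_j$ connecting $w_j$ to $w_{j+1}$, as in Lemma \ref{lem:connect}. Define
\begin{align*}
G_j&=G(\sigma(w_j),w_j)+G(\sigma(w_j)\cdot w_j,u_j),\\
\Lambda_j&=\ell(\sigma(w_j),w_j)+\ell(\sigma(w_j)\cdot w_j,u_j).
\end{align*}
Then $|G_j|\le\Lambda_j=O_*(\log2j)$. By Lemma \ref{lem:connect}(1), Lemma \ref{lem:worst}, and \eqref{eq:moment}, the value of $\Phi_{3m_j}$ on $C_{u_j}$ has expectation $O(\sqrt{m_jL})$, uniformly in $K_1$. So Lemmas \ref{lem:gain} and \ref{lem:worst} give
\[
\E G_j\ge\big(c_0\sqrt{K_1}-C\big)\sqrt{m_jL},\qquad\E\Lambda_j=(K_1+3)m_j+O\big(\sqrt{K_1m_jL}\big).
\]
Let $C_0$ be the implicit constant in Lemma \ref{lem:concat}. We fix $K_1$ so large, and then take $K_2$ so large, that
\begin{equation}\label{eq:means}
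\E G_j-2C_0L\ge\sqrt{m_jL}\qquad\text{and}\qquad2\le\E\Lambda_j\le(K_1+4)m_j.
\end{equation}

For each of the $(K_1+3)m_j$ positions of $w_ju_j$, consider the cylinder given by the $m_j$ digits of $w_ju_jw_{j+1}$ that start there. Let $F_j^-(t)$ be the number of positions for which the right endpoint of this cylinder is at most $t$. Let $F_j^+(t)$ be the number for which the left endpoint is at most $t$. These cylinders have length at most $2^{1-m_j}\ll\epsilon_j$. So by Lemma \ref{lem:connect}(2),
\begin{equation}\label{eq:Fmean}
\E F_j^\pm(t)=(K_1+3)m_j\big(\mu([0,t])+O(\epsilon_j)\big),\qquad0\le t\le1.
\end{equation}

\subsection{A balanced sequence of strings}

We claim that the strings $w_j$ and the connecting strings $u_j$ can be chosen so that
\begin{equation}\label{eq:balanced}
\sum_{j\le n}(Y_j-\E Y_j)=O_*\big((\log n)^5\big)\qquad\text{for all }n\ge2,
\end{equation}
simultaneously for $Y_j=G_j$, $Y_j=\Lambda_j$, and $Y_j=F_j^\pm(t)$, uniformly in $t$.

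To see this, we pack these quantities into one positive measure $\nu_j$ on $\R$. It consists of the measure on $[0,1]$ with distribution function $F_j^-$, a translate to $[2,3]$ of the measure with distribution function $F_j^+$, an atom of mass $\Lambda_j$ at $4$, and an atom of mass $\Lambda_j+G_j$ at $5$. Thus $\nu_j$ is a function of $(w_j,u_j,w_{j+1})$ and has mass $O_*(\log2j)$. Let $\nu_j'$ be its conditional expectation given the strings $w_i$ of even index, and let $\nu_j''$ be its conditional expectation given all the $w_i$. Put $\nu_0'=\nu_0''=0$.

We apply Lemma \ref{lem:round} three times. First, $\nu'_{2i-1}+\nu'_{2i}$ is a function of $w_{2i}$ alone, with mean $\E\nu_{2i-1}+\E\nu_{2i}$, and we use the lemma to choose the $w_{2i}$. With these fixed, $\nu''_{2i-2}+\nu''_{2i-1}$ is a function of $w_{2i-1}$ alone, with mean $\nu'_{2i-2}+\nu'_{2i-1}$, and we choose the $w_{2i-1}$. Finally, $\nu_j$ is now a function of $u_j$ alone, with mean $\nu_j''$, and we choose the $u_j$. On any interval, each step changes the sum over $j\le n$ by $O_*((\log n)^5)$, including the cost $O_*(\log n)$ of an unpaired last term. This proves \eqref{eq:balanced}.

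By Lemma \ref{lem:mixing}, there is a non-empty string $u_0$ with $H\cdot u_0=\sigma(w_1)$. We let $x\in(0,1)$ be the number whose digits are
\[
u_0\,w_1\,u_1\,w_2\,u_2\cdots.
\]
Starting from the state $H$, every string $w_j$ is then read in the state $\sigma(w_j)$.

\subsection{The discrepancy of $x$}

Let $N$ be large, and let $n$ be the largest integer with $|u_0w_1u_1\cdots w_nu_n|\le N$. Up to $O_*(\log N)$, the number of $0\le i<N$ with $T^ix\le t$ lies between $\sum_{j\le n}F_j^-(t)$ and $\sum_{j\le n}F_j^+(t)$. By \eqref{eq:Fmean} and \eqref{eq:balanced},
\[
N\Delta_N(x)\le CK_1\sum_{j\le N}m_j\epsilon_j+O_*\big((\log N)^5\big).
\]
We have $m_j\epsilon_j\ll D^2\theta^{m_j/2}\le D^2(\delta(j)/D)^{cK_2}$. So we can fix $K_2$ so large that $CK_1m_j\epsilon_j\le\delta(j)^2/4$ for all $j$. Put $B=N\delta(N)$. For $j\le N$ we have $\delta(j)\le\min(1,B/j)$, and therefore
\[
\sum_{j\le N}\delta(j)^2\le\int_0^\infty\min(1,B^2/t^2)\,dt=2B.
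\]
Since $B\ge(\log N)^6$, it follows that $N\Delta_N(x)\le B/2+O_*((\log N)^5)\le B$ for large $N$. That is, $\Delta_N(x)\le\delta(N)$.

\subsection{The discrepancy of $Hx$}

By \eqref{eq:means} and \eqref{eq:balanced},
\[
2n-O_*\big((\log n)^5\big)\le\sum_{j\le n}\Lambda_j\le(K_1+4)\sum_{j\le n}m_j+O_*\big((\log n)^5\big).
\]
Given a large $N$, we now let $n$ be the largest integer for which
\[
N'=\ell(H,u_0)+\Lambda_1+\dots+\Lambda_n
\]
is at most $N$. Then $n\le N$ and $N-N'<\Lambda_{n+1}=O_*(\log N)$. By Lemma \ref{lem:concat}, \eqref{eq:balanced}, and \eqref{eq:means},
\begin{align*}
S_Nf(Hx)&\ge\sum_{j\le n}(G_j-2C_0L)-O_*(\log N)\\
&\ge\sum_{j\le n}\sqrt{m_jL}-O_*\big((\log N)^5\big)\\
&\ge\sqrt{\frac L{m_N}}\sum_{j\le n}m_j-O_*\big((\log N)^5\big)\ge\frac N{K_1+4}\sqrt{\frac L{m_N}}-O_*\big((\log N)^5\big).
\end{align*}
As $m_N=O_*(\log N)$, the main term dominates for large $N$. Also $m_N\ll\log(D/\delta(N))$ with an absolute constant. Hence
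\[
\frac{S_Nf(Hx)}N\gg\sqrt{\frac{\log D}{\log(D/\delta(N))}}
\]
for all large $N$, which completes the proof of Theorem \ref{thm:lower}. \qed

\subsection{Proof of Corollary \ref{cor:single}}

The function $\delta(N)=\min(1,(6+\log N)^6/N)$ satisfies the hypotheses of Theorem \ref{thm:lower}. For each $D\ge2$ and $H\in\HH_D$, let $x_H$ be the number that the theorem provides. Since $\HH_D$ is finite, there is a $B_D\ge1$ such that $N\Delta_N(x_H)\le N\delta(N)+B_D$ for all $N$ and all $H\in\HH_D$. Let $M_1,M_2,\dots$ list the matrices of the corollary, each infinitely often, and let $D_i=|\det M_i|$.

We choose strings $s_1,s_2,\dots$ in turn. Let $s=s_1\cdots s_{i-1}$, and write $M_iM_s=\gamma H$ with $\gamma\in\GL_2(\Z)$ and $H\in\HH_{D_i}$. By Theorem \ref{thm:lower} and Remark \ref{rem:reduce}, there is an $N_i>i$ for which the number $y=M_sx_H$ satisfies
\begin{equation}\label{eq:Ni}
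S_{N_i}f(M_iy)\ge cN_i\sqrt{\log D_i/\log N_i}.
\end{equation}
This inequality involves only finitely many digits of $M_iy$. So it holds for all $y\in C_{ss_i}$, provided that $s_i$ is a long enough initial string of $x_H$. We choose such an $s_i$ with
\[
\log|s_i|\ge2\log(1+|s|)+B_{D_{i+1}}.
\]

Let $x$ have digits $s_1s_2\cdots$. Then \eqref{eq:Ni} holds with $y=x$ for every $i$, which gives the lower bound for the limit superior. Next consider the points of the orbit of $x$ that start at the first $n$ positions of $s_i$. All but $O(\log2n)$ of them are within $1/n$ of the corresponding points of the orbit of $x_H$. So they contribute at most $B_{D_i}+O((\log2n)^6)$ to the counting error for any interval. Summing over $i$ and using the growth of $|s_i|$, we get $N\Delta_N(x)=O((\log N)^6)$. The upper bound for the limit superior now follows from Theorem \ref{thm:upper}. \qed

\section{Further questions}

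Theorems \ref{thm:upper} and \ref{thm:lower} match up to absolute constants, but we have not determined those constants. For a fixed matrix $M$, let $E_M(\delta)$ be the supremum of $\limsup\Delta_N(Mx)$ over all $x$ with $\limsup\Delta_N(x)\le\delta$. Does $E_M(\delta)\sqrt{\log(1/\delta)}$ converge as $\delta\to0$? If it does, is the limit asymptotic to a constant multiple of $\sqrt{\log D}$ as $D\to\infty$?

The exponent $6$ in Theorem \ref{thm:lower} comes from Lemma \ref{lem:round}, and we have not tried to optimize it. Does the theorem remain true, up to a constant factor in the bound for $\Delta_N(x)$, for every rate $\delta(N)$ that satisfies the monotonicity conditions and is achieved by at least one number?

\end{document}
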